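\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\fb}{\overline{\mathbb{F}}_q}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Grunwald problems and families: a short proof]{A short proof of K\"onig's theorem on Grunwald problems and families of regular Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"onig showed that one can prescribe tame inertia and decomposition groups, at any finite set of sufficiently large primes, in specializations of a one-parameter family of regular Galois extensions over a number field. We give a short proof of the full result. Both variables are specialized at once, and the local behaviour is read off from finitely many units in one local ring. Apart from textbook algebra and number theory, we need only the Lang--Weil estimate. No earlier theorem on the local behaviour of specializations is used.
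\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\textit{Grunwald problems}: Fix a number field $k$ and a finite group $G$. A Grunwald problem asks for a Galois extension of $k$ with group $G$ and with given local behaviour at finitely many primes. In the version considered here, the given data are inertia and decomposition groups, as pairs of subgroups of $G$ up to conjugation. Positive answers are known for groups with a generic extension (Saltman \cite{S82}) and, away from finitely many primes, for supersolvable groups (Harpaz and Wittenberg \cite{HW}). A recent preprint of Demeio \cite{Dem} treats all solvable groups.

For other groups, the main source of Galois extensions is specialization. D\`ebes and Ghazi \cite{DG} proved that the specializations of one regular extension of $k(t)$ show every unramified behaviour at large primes. At ramified primes they are constrained by theorems of Beckmann \cite{Beck} and of K\"onig, Legrand and Neftin \cite{KLN}. K\"onig \cite{Koe} discovered that a second variable gives much more freedom.

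\smallskip
\textit{Main results and structure of the paper}: Let $s,t$ be independent transcendentals. A \emph{one-parameter family} with group $G$ is a Galois extension $E|k(s)(t)$ with group $G$ such that $k(s)$ is algebraically closed in $E$. Our purpose is to give a short proof of the main theorem on such families, \cite[Theorem 4.1]{Koe}. Its full statement is Theorem \ref{main} below. The following case is the easiest to state.

\begin{theorem}[{\cite[Theorem 1.1]{Koe}}]\label{special}
Let $E|k(s)(t)$ be a one-parameter family with group $G$. Suppose that it has a branch point in $k(s)\cup\{\infty\}$ whose residue field in $E$ is regular over $k$, and let $I\trianglelefteq D$ be the inertia and decomposition group there. Then there is a finite set $S_0$ of primes of $k$ with the following property. Given finitely many primes $p\notin S_0$ and elements $x_p\in D$, infinitely many distinct specializations $E_{s_0,t_0}|k$ have group $G$ and have, at each given $p$, inertia group $I$ and decomposition group $\langle I,x_p\rangle$.
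\end{theorem}

Section \ref{sec:pre} collects standard facts. Section \ref{sec:local} treats one prime at a time, and also recovers the other main result of K\"onig's paper, \cite[Theorem 3.4]{Koe}. Section \ref{sec:global} combines the primes.

\smallskip
\textit{Ideas used in the proofs}: The proof in \cite{Koe} specializes first $s$ and then $t$. It follows inertia groups and residue fields through the constant reduction $s\mapsto s_0$, and then applies \cite{Beck}, \cite{KLN} and \cite{DG} to $E_{s_0}|k(t)$. The exceptional primes of those theorems vary with $s_0$, so one must also bound the number of classes $s_0$ modulo $p$ for which $p$ becomes exceptional. K\"onig and Neftin \cite[Section 2.4]{KN} later streamlined this last step. They describe the exceptional primes by a discriminant, using results on the $p$-adic convergence of Puiseux series, and still rely on \cite{KLN}.

We never form $E_{s_0}|k(t)$, and so need none of these steps. We work in the integral closure $B$ of $O_k[s,t]$ in $E$, where a branch point gives a prime ideal $P$. The definition of the inertia group at $P$, and its action on a uniformizer $\pi$, say that finitely many explicit elements are units at $P$. They remain $p$-adic units at every point which reduces modulo $p$ to a sufficiently general point of $\operatorname{Spec}(B/P)$. The Frobenius is then visible on the reduced point, and the ramification index is visible on the value of $\pi$.

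Several ingredients come from earlier work. Applying Lang--Weil to the residue field at a branch point is K\"onig's idea. The twisting in Lemma \ref{frob} is the usual proof of Chebotarev's theorem over finite fields. Both it and the use of auxiliary primes in Section \ref{sec:global} are familiar from Ekedahl \cite{Eke} and from \cite{DG}. The comparison of a power of $\pi$ with the equation of the branch point is the elementary part of Abhyankar's lemma, and appears in completed form in \cite{KLN}. Integral points meeting a divisor modulo $p$ in a general point are also a standard tool in the study of fibrations, see e.g.\ \cite{LS}.

\section{Prerequisites}\label{sec:pre}

For a prime $p$ of $k$, write $\ff_q=O_k/p$ and fix an embedding $\overline{k}\subset\overline{k_p}$. We extend the normalized valuation $\ord_p$ of $k_p$ to $\overline{k_p}$. The residue field is then $\fb$, and $\Fr$ denotes its $q$-th power map. Let $T_p\le\Gal(\overline{k_p}|k_p)$ be the inertia subgroup. A \emph{Frobenius lift} is an element of $\Gal(\overline{k_p}|k_p)$ inducing $\Fr$. All ring homomorphisms are homomorphisms of $O_k$-algebras, and ``almost all'' means all but finitely many.

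\subsection{Specializations}
From now on, $E|k(s)(t)$ is a one-parameter family with group $G$, and $B$ is the integral closure of $O_k[s,t]$ in $E$. Thus $B$ is a finite $O_k[s,t]$-module and $B^G=O_k[s,t]$. We use the conjugacy of primes in the following form \cite[Chapter V, \S2, nos.\ 1 and 2]{Bou}.

\begin{prop}\label{conj}
Every homomorphism from $B^G$ to an algebraically closed field extends to $B$. If $\phi$ is one extension, then every extension has the form $\phi\circ g$ with $g\in G$.
\end{prop}

Given $(s_0,t_0)\in k^2$, extend evaluation at $(s_0,t_0)$ to $\phi\colon B\to\overline{k}$. Call the pair \emph{unbranched} if $\phi\circ g\ne\phi$ for all $g\neq1$. Equivalently, the normalization of $\mathbb{A}^2_k$ in $E$ is \'etale over it. The \emph{specialization} at such a pair is $E_{s_0,t_0}:=k(\phi(B))$. It is the residue field of any point above $(s_0,t_0)$. By \'etaleness, it is also the field obtained by specializing the two variables successively.

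For an unbranched pair, Proposition \ref{conj} shows that the rule
\begin{equation}\label{rho}
\sigma\circ\phi=\phi\circ\rho(\sigma)
\end{equation}
defines a homomorphism $\rho\colon\Gal(\overline{k}|k)\to G$. It identifies $\Gal(E_{s_0,t_0}|k)$ with a subgroup of $G$. The inertia and decomposition group at $p$ are $\rho(T_p)$ and $\rho(\Gal(\overline{k_p}|k_p))$. The latter is generated by $\rho(T_p)$ and the image of any Frobenius lift. Changing $\phi$ conjugates $\rho$, and statements about this pair of groups are understood up to conjugation in $G$.

\subsection{Rational branch points}\label{sec:branch}
Let $t\mapsto a(s)/b(s)$ be a branch point, with $a,b\in O_k[s]$ and $b\ne0$, and put
$$u:=b(s)t-a(s).$$
Choose a place of $E$ above it, with normalized valuation $v$, residue field $F$, inertia group $I$ and decomposition group $D$. Let $P:=\{\beta\in B: v(\beta)>0\}$. Since $P\cap O_k[s]=0$, the ring $B_P$ is a localization of the integral closure of $k(s)[t]$ in $E$. Hence it is the valuation ring of $v$, and $B/P$ has fraction field $F$. Fix $\pi\in B$ with $v(\pi)=1$.

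As $F$ has characteristic zero, basic ramification theory \cite[Chapter I, \S7 and Chapter IV, \S2]{Ser} gives the following.
\begin{itemize}
\item[(R1)] $D$ is the stabilizer of $P$, and $D/I=\Gal(F|k(s))$. An element $g\in G$ lies in $I$ if and only if $g\beta-\beta\in P$ for all $\beta\in B$.
\item[(R2)] $I$ is cyclic of order $e:=v(u)$, and sending $g$ to the residue of $g\pi/\pi$ embeds $I$ in $F^\times$.
\end{itemize}

\subsection{Points with prescribed Frobenius}
We need two classical facts. Irreducible sets are understood to be non-empty.
\begin{itemize}
\item \emph{Bertini--Noether} \cite[Section 10.4]{FJ}. Let finitely many polynomials over the ring of integers of a number field have an irreducible zero set in $\overline{\mathbb{Q}}^N$. Then modulo almost all primes, their zero set over the algebraic closure of the residue field is irreducible.
\item \emph{Lang--Weil} \cite{LW}. Let $W\subseteq\fb^N$ be an irreducible zero set of polynomials of degree at most $\delta$, stable under $\Fr$. If $q$ is large in terms of $N$ and $\delta$, then $W$ contains a point of $\ff_q^N$.
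\end{itemize}

Let $\Lambda\supseteq O_k$ be a domain which is finitely generated over $O_k$, and let $F_0$ be the algebraic closure of $k$ in its fraction field. Call an automorphism $y$ of $\Lambda$ \emph{admissible at $p$} if it induces a Frobenius at $p$ on the number field $F_0$. This means that $\iota\circ y=\Fr\circ\,\iota$ for some homomorphism $\iota\colon O_{F_0}\to\fb$. If $F_0=k$, the condition always holds.

\begin{lemma}\label{frob}
Let $y$ be an automorphism of $\Lambda$ of finite order $m$, and let $0\ne c\in\Lambda$. For almost all primes $p$ at which $y$ is admissible, there is a homomorphism $\psi\colon\Lambda\to\fb$ with $\psi(c)\ne0$ and $\psi\circ y=\Fr\circ\,\psi$.
\end{lemma}

\begin{proof}
Adjoin to $\Lambda$ the ring $O_{F_0}$ and the inverses of all $y^i(c)$. The condition $\psi(c)\neq0$ is then automatic. Take finitely many generators $\xi_j$ of $\Lambda$ over $O_k$, and list the elements $y^i(\xi_j)$, $0\le i<m$, in a column vector $\xi\in\Lambda^N$. Then $y(\xi)=Y\xi$, where $Y$ is block diagonal and each block is a cyclic shift of length $m$.

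Let $\iota$ be as in the definition of admissibility. Let $V\subseteq\fb^N$ be the set of vectors $\psi(\xi)$, where $\psi\colon\Lambda\to\fb$ runs through the extensions of $\iota$. It is cut out by the images under $\iota$ of a fixed finite set of defining relations of $\Lambda$ over $O_{F_0}$. Since the fraction field of $\Lambda$ is regular over $F_0$, Bertini--Noether shows that $V$ is irreducible for almost all $p$. If $\psi$ extends $\iota$, so does $\Fr\circ\,\psi\circ y^{-1}$. Hence $Y^{-1}\Fr(V)=V$.

There is an invertible matrix $M$ over $\fb$ with $\Fr(M)=YM$. Indeed, take each block to be the Vandermonde matrix $(\alpha^{hq^i})_{0\le i,h<m}$, where $\alpha$ generates $\ff_{q^m}^\times$. Then $W:=M^{-1}V$ satisfies $\Fr(W)=M^{-1}Y^{-1}\Fr(V)=W$. It is irreducible, and its equations have degrees bounded independently of $p$. For large $q$, Lang--Weil gives $w\in W\cap\ff_q^N$. Writing $Mw=\psi(\xi)$, we obtain
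$$\Fr(\psi(\xi))=YMw=\psi(y(\xi)).$$
So $\Fr\circ\,\psi$ and $\psi\circ y$ agree on generators of $\Lambda$.
\end{proof}

\section{Inertia and decomposition groups in specializations}\label{sec:local}

Keep the notation of Section \ref{sec:branch}, and let $F_0$ be the algebraic closure of $k$ in $F$. We call $y\in D$ admissible at $p$ if the automorphism it induces on $B/P$ is.

\begin{theorem}\label{local}
The following hold for almost all primes $p$ of $k$.
\begin{itemize}
\item[a)] Let $y\in G$. There is a residue class modulo $p$ in $O_k^2$ all of whose members are unbranched and satisfy, for a suitable choice of $\phi$,
$$\rho(T_p)=1,\qquad \rho(\sigma)=y\ \text{ for every Frobenius lift }\sigma.$$
\item[b)] Let $y\in D$ be admissible at $p$, and let $A\le I$ have index $d$. There is a residue class modulo $p^{d+1}$ in $O_k^2$ all of whose members are unbranched and satisfy, for a suitable choice of $\phi$,
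$$\rho(T_p)=A,\qquad \rho(\sigma)\in Iy\ \text{ for every Frobenius lift }\sigma.$$
In particular, the decomposition group at $p$ lies in $D$ and has image $\langle Iy\rangle$ in $D/I$.
\end{itemize}
\end{theorem}

\begin{proof}
As $G$ is finite, we may fix $y$ and assume that $p$ does not divide $|G|$. We begin with b).

\smallskip
\textit{Step 1: A point modulo $p$.} For each $g\in G\setminus I$, use (R1) to choose $\beta_g\in B$ with $g\beta_g-\beta_g\notin P$. By this choice and by (R2), the finitely many elements
\begin{equation}\label{units}
g\beta_g-\beta_g\quad(g\in G\setminus I),\qquad \frac{g\pi-\pi}{\pi}\quad(1\ne g\in I),\qquad \frac{\pi^e}{u},\qquad b(s)
\end{equation}
are units of $B_P$. Write each as a quotient of two elements of $B\setminus P$, and let $c\in B\setminus P$ be the product of all numerators and denominators. The elements \eqref{units} are then units of $B[1/c]$. Note that $c$ does not depend on $p$.

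Apply Lemma \ref{frob} to $B/P$. After excluding finitely many $p$, we get $\psi\colon B\to\fb$ with
$$\psi(P)=0,\qquad\psi(c)\ne0,\qquad\psi\circ y=\Fr\circ\,\psi.$$
No further primes will be excluded. For $g\in G$ we have
\begin{equation}\label{stab}
\psi\circ g=\psi\iff g\in I.
\end{equation}
Indeed, $I$ acts trivially on $B/P$, while $\psi(g\beta_g-\beta_g)\ne0$ for $g\notin I$.

\smallskip
\textit{Step 2: The residue class.} Since $y$ fixes $s$ and $t$, the values $\psi(s)$ and $\psi(t)$ lie in $\ff_q$. Lift them to $s_0,t_0\in O_k$. Then $u(s_0,t_0)=b(s_0)t_0-a(s_0)$ lies in $p$, and $b(s_0)$ does not. By moving $t_0$ within its class modulo $p$, we can therefore arrange that
\begin{equation}\label{class}
(s_0,t_0)\bmod p=(\psi(s),\psi(t)),\qquad \ord_p u(s_0,t_0)=d.
\end{equation}
These conditions depend only on $(s_0,t_0)$ modulo $p^{d+1}$. We show that every pair in $O_k^2$ satisfying them has the asserted properties.

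Let $\phi\colon B\to\overline{k}$ extend evaluation at such a pair. Its values are algebraic integers, and its reduction $B\to\fb$ agrees with $\psi$ on $O_k[s,t]$. By Proposition \ref{conj}, after replacing $\phi$ by some $\phi\circ g$, we may assume that $\phi$ reduces to $\psi$. Then $\ord_p\phi(c)=0$. So $\phi$ extends to a map from $B[1/c]$ to the valuation ring of $\overline{k_p}$, and it sends the elements \eqref{units} to units. With $z:=\phi(\pi)$ and $n:=|A|=e/d$, this gives
\begin{equation}\label{val}
\ord_p z=\frac de=\frac1n,\qquad \ord_p\big(\phi(g\pi)-z\big)=\ord_p z\quad(1\ne g\in I).
\end{equation}
Thus $\phi\circ g\ne\phi$ for $1\ne g\in I$, and the same holds for $g\notin I$ by \eqref{stab}. Hence the pair is unbranched.

\smallskip
\textit{Step 3: The Frobenius.} Reduce \eqref{rho} to $\fb$. For $\sigma\in T_p$ we get $\psi\circ\rho(\sigma)=\psi$. For a Frobenius lift $\sigma$ we get $\psi\circ\rho(\sigma)=\Fr\circ\,\psi=\psi\circ y$. By \eqref{stab}, it follows that $\rho(T_p)\le I$ and that Frobenius lifts map into $Iy$.

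\smallskip
\textit{Step 4: The inertia group.} Let $\lambda\in\overline{k_p}$ be an $n$-th root of a prime element of $k_p$, and let $\sigma\in T_p$. By \eqref{val}, $z/\lambda$ is a unit, so $\sigma z/z$ and $\sigma\lambda/\lambda$ have the same residue. Moreover $\sigma z=\phi(\rho(\sigma)\pi)$ with $\rho(\sigma)\in I$. Therefore
$$\rho(\sigma)=1\iff \sigma z/z\text{ has residue }1\iff\sigma\lambda=\lambda.$$
The first equivalence follows from \eqref{val}. The second holds because the $n$-th roots of unity have distinct residues. Now $X^n-\lambda^n$ is an Eisenstein polynomial over the maximal unramified extension of $k_p$, so the stabilizer of $\lambda$ has index $n$ in $T_p$. Thus $\rho(T_p)$ is the subgroup of order $n$ of the cyclic group $I$, namely $A$. This proves b).

\smallskip
For a), run Steps 1 to 3 with $P=0$, $I=1$ and $D=G$. Keep only the elements $g\beta_g-\beta_g$ in \eqref{units} and only the first condition in \eqref{class}, and omit \eqref{val}. Lemma \ref{frob} applies to $B$ and every $y\in G$, because $k$ is algebraically closed in $E$.
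\end{proof}

Suitable choices of $y$ give the three parts of \cite[Theorem 3.4]{Koe}.

\begin{kor}\label{three}
For almost all $p$ and for every $A\le I$, each of the following can be achieved on a residue class of unbranched pairs in $O_k^2$ modulo a power of $p$, with inertia group $A$ and decomposition group $H\le D$ at $p$.
\begin{itemize}
\item[i)] If $F\ne F_0(s)$, then $H\not\le I$.
\item[ii)] If $p$ splits completely in $F_0$ and $x\in\Gal(F|F_0(s))$ is given, then $H$ has image $\langle x\rangle$ in $D/I$.
\item[iii)] If $K|k(s)$ is a $k$-regular Galois subextension of $F|k(s)$ and $x\in\Gal(K|k(s))$ is given, then $H$ has image $\langle x\rangle$ in $\Gal(K|k(s))$.
\end{itemize}
\end{kor}

\begin{proof}
The extension $F_0|k$ is Galois. Let $f\in\Gal(F_0|k)$ be a Frobenius at $p$. The elements of $D/I=\Gal(F|k(s))$ restricting to $f$ form a coset of $\Gal(F|F_0(s))$, and each of them may serve as $Iy$ in Theorem \ref{local}b). In case i), this coset has at least two elements, so it contains a non-trivial one. In case ii), it contains $x$. In case iii), regularity gives $K\cap F_0(s)=k(s)$, so the coset contains an element restricting to $x$ on $K$.
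\end{proof}

\section{Solving problems of Hilbert--Grunwald type}\label{sec:global}

\subsection{Main result}
We now prove \cite[Theorem 4.1]{Koe}. There the branch points are normalized to be integral over $O_k[s]$, which we do not need.

\begin{theorem}\label{main}
Let $E|k(s)(t)$ be a one-parameter family with group $G$. There is a finite set $S_0$ of primes of $k$, depending only on $E|k(s)(t)$, with the following property.

Let $t_1,\dots,t_r\in k(s)$ be branch points, with inertia groups $I_i$ and decomposition groups $D_i$. For each $i$, let $K_i|k(s)$ be a $k$-regular Galois subextension of the residue extension at $t_i$, and let $\varphi_i\colon D_i\to G_i:=\Gal(K_i|k(s))$ be the projection. Let $S_1,S_2$ be disjoint finite sets of primes outside $S_0$. Choose
\begin{itemize}
\item for each $p\in S_1$, a conjugacy class $C(p)$ of $G$;
\item for each $p\in S_2$, an index $i=i(p)$, a subgroup $1\ne A_p\le I_i$ and an element $x_p\in G_i$.
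\end{itemize}
Finally, let $L|k$ be any finite extension. Then there is a residue class in $O_k^2$, modulo a non-zero ideal of $O_k$, all of whose members $(s_0,t_0)$ are unbranched and satisfy the following.
\begin{itemize}
\item[a)] At each $p\in S_1$, the extension $E_{s_0,t_0}|k$ is unramified with Frobenius class $C(p)$.
\item[b)] At each $p\in S_2$, it is tamely ramified. Up to conjugation in $G$, its inertia group is $A_p$ and its decomposition group $H_p\le D_{i(p)}$ satisfies $\varphi_{i(p)}(H_p)=\langle x_p\rangle$.
\item[c)] It has Galois group $G$ and is linearly disjoint from $L|k$.
\end{itemize}
In particular, a) and b) hold whenever $s_0$ and $t_0$ lie in suitable arithmetic progressions, and they hold for an infinite sequence of linearly disjoint specializations with group $G$.
\end{theorem}

\begin{proof}
Let $S_0$ consist of the primes dividing $|G|$, those excluded in Theorem \ref{local}a), and those excluded in Theorem \ref{local}b) for one of the finitely many places above branch points in $k(s)$. The proof of Corollary \ref{three} excludes no others.

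Infinitely many primes of $k$ split completely in $L$. For each conjugacy class $C$ of $G$, choose a different such prime $p_C\notin S_0\cup S_1\cup S_2$, and add it to $S_1$ with $C(p_C):=C$.

For each $p\in S_1$, Theorem \ref{local}a) gives a residue class modulo $p$ on which the condition in a) holds. For each $p\in S_2$, Corollary \ref{three}iii) gives a residue class modulo a power of $p$ on which the condition in b) holds; the ramification is tame since $p\nmid|G|$. By the Chinese remainder theorem, these classes intersect in a residue class modulo a non-zero ideal.

Take a pair in this class. The decomposition groups of $\overline{k}|k$ at the primes $p_C$ lie in $\Gal(\overline{k}|L)$, so $\rho(\Gal(\overline{k}|L))$ meets every conjugacy class of $G$. A finite group is not the union of the conjugates of a proper subgroup. Hence $\rho(\Gal(\overline{k}|L))=G$, which is c). For the infinite sequence, repeat the construction with $L$ the compositum of the fields already found.
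\end{proof}

\subsection{Branch points at infinity}
If $\infty$ is a branch point and is to be one of the $t_i$, pass to the variable $t'=1/(t-\gamma)$, where $\gamma\in k$ is not a branch point. Theorem \ref{main} applies in the coordinates $(s,t')$. The line $t'=0$ lies in the branch locus, so the resulting pairs have $t_0'\ne0$. Off this line the change of coordinates is an isomorphism onto the complement of $t=\gamma$. The fields obtained are therefore the specializations $E_{s_0,t_0}$ with $t_0=\gamma+1/t'_0\in k$.

\begin{proof}[Proof of Theorem \ref{special}]
By the above we may assume that the branch point is finite. Apply Theorem \ref{main} with $r=1$, with $K_1$ the whole residue field, with $A_p=I$, and with the elements $Ix_p\in D/I$. The group $H_p\le D$ then contains $I$ and has image $\langle Ix_p\rangle$ in $D/I$. So it equals $\langle I,x_p\rangle$.
\end{proof}

\begin{remark}
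The regularity of the family was used only to know that $k$ is algebraically closed in $E$. The proofs are also unchanged if $s$ is a tuple of variables.
\end{remark}

\end{document}
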